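\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\fy}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\LR}[1]{\langle #1 \rangle}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}

\begin{document}

\title[The mass-shifted threshold by finite propagation]{The mass-shifted threshold\\ for the critical Klein-Gordon equation\\ by finite propagation}
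\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ibrahim, Masmoudi and Nakanishi proved that the scattering/blowup dichotomy for the focusing energy-critical Klein-Gordon equation persists at the threshold energy in the case of mass-shift. We deduce this theorem directly from the Strichartz bound below the threshold. The proof needs neither the Duyckaerts-Merle classification, nor a profile decomposition, nor perturbation theory, and one scheme covers all dimensions $d\ge2$. The virial identity forces the velocity to occupy two distant regions. Deleting it from either region lowers the energy, and by finite propagation the two resulting solutions control the original one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the nonlinear Klein-Gordon equation (NLKG)
\EQ{\label{NLKG}
 \ddot u-\De u+u=f'(u),\qquad u:\R^{1+d}\to\R,}
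with a focusing energy-critical nonlinearity. For $d\ge3$ this means
\EQ{\label{f}
 f(u)=|u|^{2^\star}/2^\star,\qquad 2^\star:=2d/(d-2),}
and for $d=2$ it means the square-exponential growth described in \S\ref{ss:exp}. The conserved energy and momentum are
\[
 E(u):=\int_{\R^d}\frac{\dot u^2+|\na u|^2+u^2}{2}-f(u)\,dx,\qquad P(u):=\int_{\R^d}\dot u\na u\,dx.
\]

Following the work of Kenig and Merle \cite{KM} on the wave equation, Ibrahim, Masmoudi and Nakanishi \cite{IMN1,IMNc} showed that solutions with energy below a threshold $m$ either scatter or blow up. In the case of {\it mass-shift}, $m$ is determined by the static equation with a smaller mass $c<1$, and is not the energy of a static solution of \eqref{NLKG}. For this case they extended the dichotomy to $E(u)=m$ in \cite{IMN2}.

The scattering part of \cite{IMN2} consists of two separate proofs. For $d\ge3$, a profile decomposition and long-time perturbation lead to a threshold solution of the wave equation, which is identified by the classification of Duyckaerts and Merle \cite{DM}. For $d=2$, the argument splits into three cases and adapts the scattering theory of \cite{IMMN} at the Trudinger-Moser threshold.

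The proof given here uses the result below the threshold only through its statement. Its starting point is that deleting any part of the velocity $\dot u(t_0)$, with $u(t_0)$ unchanged, brings the energy strictly below $m$. This has two consequences.
\begin{enumerate}
\item A solution in the potential well can blow up only if it is supported in a light cone. The virial identity then bounds $\|\dot u\|_{L^2}$ from below. This is enough for $d=2$, and for $d\ge3$ a short energy estimate on the sphere finishes the job.
\item For a global solution with zero momentum, the virial identity shows that $\dot u(T)$ is nontrivial on two sets at distance $\sim T$. Hence $u$ is dominated by two solutions below the threshold for a time $\sim T$. So its Strichartz norm grows at most logarithmically, and the dispersive estimate turns this into scattering.
\end{enumerate}
The only information needed near the ground state is the stability of the Sobolev inequality.

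Several ingredients are borrowed. The blowup argument is that of \cite{PS} in the form of \cite{IMN2}. The latter paper also has the two-dimensional lower bound on the virial functional, and cuts off the data to locate a blowup point. Estimating the virial by the distance to the ground state goes back to \cite{DM}. Similarity variables with a shifted vertex are used in \cite{KM}, with an energy of the type introduced in \cite{AM}. The final splitting of the Duhamel formula follows \cite{Tao,DoM}; see \cite{GS} for radial NLKG in two dimensions. For the radial cubic NLKG, G\'omez and Krieger \cite{GK} combine the virial identity and finite propagation to split a solution into pieces of lower energy, and they also use the multiplier $Au$ of Section \ref{s:vir}.

Throughout, we write $F(\fy):=\int f(\fy)dx$ and $Df(u):=uf'(u)$. The $L^p(\R^d)$ norm is $\|\cdot\|_p$, and the $L^2$ inner product is $\LR{\cdot|\cdot}$.

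\subsection{Exponential nonlinearity in two dimensions}\label{ss:exp}
For $d=2$, let $f\in C^2(\R)$ be focusing, i.e.~$f\ge0$, with $f(0)=f'(0)=f''(0)=0$. We assume for some $p>4$ that
\EQ{\label{f1}
 (D-p)f\ge0,\quad (D-2)(D-p)f\ge0,\quad |f''(u)|\lec|u|^{p-2}\ \ (|u|\le1).}
Decreasing $p$, we take $p\le5$. As $|u|\to\I$, we assume $Df/f\to\I$ and, for some $\ka_0>0$,
\EQ{\label{f2}
 e^{-\ka u^2}f''(u)\to0\ \ (\ka>\ka_0),\qquad e^{-\ka u^2}f(u)\to\I\ \ (\ka<\ka_0).}
The condition for the mass-shift is
\EQ{\label{f3}
 c:=\sup\{2F(\fy)/\|\fy\|_2^2\mid 0\ne\fy\in H^1(\R^2),\ \ka_0\|\na\fy\|_2^2\le4\pi\}<1.}
This is the setting of \cite{IMN2} (where, as in \cite{IMN1}, the sign of $f$ is used without being listed), except that we do not need its additional hypothesis $Df(u)\lec e^{\ka_0u^2}$. For $d\ge3$ we put $c:=0$.

\subsection{The threshold and the scaling derivatives}
The static energy with mass $b$ and its scaling derivatives are
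\[
 J^{(b)}(\fy):=\frac{\|\na\fy\|_2^2+b\|\fy\|_2^2}{2}-F(\fy),\qquad
 K^{(b)}_{\al,\be}(\fy):=\partial_\la|_{\la=0}J^{(b)}(e^{\al\la}\fy(e^{-\be\la}x)).
\]
The superscript is dropped when $b=1$. The admissible pairs are
\EQ{\label{range}
 \al\ge0,\quad 2\al+d\be\ge0,\quad 2\al+(d-2)\be\ge0,\quad(\al,\be)\ne(0,0).}
They are the nontrivial nonnegative combinations of $(d/2,-1)$ and $(0,1)$, which give
\EQ{\label{Ks}
 K(\fy)&:=K^{(b)}_{d/2,-1}(\fy)=\|\na\fy\|_2^2-\frac d2\int(D-2)f(\fy)dx,\\
 K^{(b)}_{0,1}(\fy)&=dJ^{(b)}(\fy)-\|\na\fy\|_2^2.}
The threshold $m$ is the infimum of $J^{(c)}(\fy)$ over $0\ne\fy\in H^1$ with $K^{(c)}_{\al,\be}(\fy)=0$. The mass $1$ gives the same number, namely
\EQ{\label{m}
 m=2\pi/\ka_0\quad(d=2),\qquad m=\|\na Q\|_2^2/d\quad(d\ge3),}
where $Q:=(1+|x|^2/(d(d-2)))^{1-d/2}$; see \cite[Proposition 1.2]{IMN1} and Remark \ref{rem:m}. We work only with the values \eqref{m}. By \eqref{f3} or the sharp Sobolev inequality,
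\EQ{\label{well}
 \|\na\fy\|_2^2\le dm\implies J^{(c)}(\fy)\ge\|\na\fy\|_2^2/d.}

\subsection{Main result}
By a solution we mean one given by the local theory in the energy space $H^1\times L^2$, see \cite{IMN1}. It scatters as $t\to\pm\I$ if it approaches a free Klein-Gordon solution in that space.

\begin{theorem}[Ibrahim-Masmoudi-Nakanishi \cite{IMN2}]\label{main}
Let $f$ be as in \eqref{f} if $d\ge3$, and as in \S\ref{ss:exp} if $d=2$. Let $u$ be a solution of \eqref{NLKG} with $E(u)=m$ and maximal interval $I$. Then one of the following holds.
\begin{enumerate}
\item $I=\R$, $u$ scatters in both time directions, and $K_{\al,\be}(u(t))\ge0$ for all $t\in\R$ and all $(\al,\be)$ in \eqref{range}.
\item $I$ is bounded, and $K_{\al,\be}(u(t))<0$ for all $t\in I$ and all $(\al,\be)$ in \eqref{range}.
\end{enumerate}
\end{theorem}

\subsection{Notation and some preliminary estimates}
Let $\s:=4/(d-2)$ for $d\ge3$ and $\s:=p-2$ for $d=2$, and put
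\[
 a:=\max\Bigl(2,\frac{d+1}2\Bigr),\quad q:=a\s,\quad \frac1r:=\frac12-\frac1{2a},\quad S(I):=L^q(I\times\R^d).
\]
The norm $\|u\|_{X(I)}$ is the sum of $\|(u,\dot u)\|_{L^\I_t(H^1\times L^2)}$, $\|u\|_{L^r_tB^{1/2}_{r,2}}$ and, if $d=2$, $\|u\|_{L^4_tC^{1/4}}$. Solutions have finite $X$ norm on compact intervals, satisfy the local conservation laws, and propagate with speed at most one. Let $B:=B^{1-d/2}_{\I,\I}$ for $d\ge3$ and $B:=B^{-1}_{\I,\I}$ for $d=2$, so that $H^1\subset B$. All Besov spaces are inhomogeneous.

\subsubsection{Known results} We use the following four results.

(A) {\it The bound below the threshold.} If $E(u)\le m-\de<m$ and $K(u(0))\ge0$, then $u$ is global and $\|u\|_{S(\R)}\le C(\de)$. This is \cite[Theorem 1.1]{IMN1}, in the uniform form proved in Sections 6--7 there; see also \cite{IMNc}. The norm bounded there dominates $L^r_tB^{1/2}_{r,2}$, and with the energy it controls $S$.

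(B) {\it Lorentz invariance.} The Lorentz transform of a global solution is a global solution, and $(E,P)$ transforms as a space-time vector. See \cite[\S7]{IMN1}, and also \cite[\S6]{DKM} for the wave equation.

(C) {\it Stability of the Sobolev inequality} \cite{BE}. For $d\ge3$ and $\fy\in\dot H^1$,
\[
 \|\na\fy\|_2^2-(dm)^{2/d}\|\fy\|_{2^\star}^2\gec\inf_{\mu\in\R,\ \la>0,\ \xi\in\R^d}\|\na[\fy-\mu Q((x-\xi)/\la)]\|_2^2.
\]

(D) {\it Moser's inequality} \cite{Mo}. If $\fy\in H^1(\R^2)$ vanishes outside $\Omega$ and $\|\na\fy\|_2\le1$, then $\int_\Omega e^{4\pi\fy^2}dx\lec|\Omega|$.

We also use the standard Strichartz estimates (see \cite[\S4]{IMN1}) and the dispersive estimates \cite{GV}
\EQ{\label{disp}
 \|e^{it\LR{\na}}P_N\fy\|_{\rho'}\lec(N^{d+1+j}|t|^{1-d-j})^{1/\rho-1/2}\|\fy\|_\rho\quad(j=0,1,\ \ 1\le\rho\le2),}
where $\LR{\na}:=\sqrt{1-\De}$ and $P_N$, $N\ge1$, are the Littlewood-Paley projections.

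\subsubsection{The potential well}
\begin{lemma}\label{var}
Every $0\ne\fy\in H^1$ satisfies
\EQ{\label{tangent}
 (dm-\|\na\fy\|_2^2)K(\fy)\ge2(m-J^{(c)}(\fy))\|\na\fy\|_2^2.}
If moreover $J(\fy)\le m$, then $dm-\|\na\fy\|_2^2$ and all the $K_{\al,\be}(\fy)$ are nonzero and have the same sign.
\end{lemma}
\begin{proof}
Let $\fy_s:=s^{d/4}\fy(s^{1/2}x)$ and $g(s):=J^{(c)}(\fy_s)$. Then $g'(1)=K(\fy)/2$ and
\[
 s^2g''(s)=-\frac{d^2}{16}\int(D-2)(D-2-4/d)f(\fy_s)dx\le0.
\]
At $s=dm/\|\na\fy\|_2^2$, \eqref{well} and concavity give $m\le g(s)\le g(1)+(s-1)g'(1)$, which is \eqref{tangent}. If $J(\fy)\le m$, then $J^{(c)}(\fy)<m$, and so $K(\fy)$ has the claimed sign. So does $K_{0,1}(\fy)$, by \eqref{Ks} and \eqref{well}. The other $K_{\al,\be}$ are nonnegative combinations of these two.
\end{proof}

Hence $\{E\le m\}$ is the union of the two sets
\[
 \K^+:=\{E\le m,\ \|\na u\|_2^2<dm\},\qquad \K^-:=\{E\le m,\ \|\na u\|_2^2>dm\}.
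\]
Both are invariant under the flow, by continuity, and the signs of $K_{\al,\be}$ on them are as in Theorem \ref{main}. In $\K^+$, \eqref{well} and $K(u)\ge0$ give
\EQ{\label{bdd}
 \|\dot u\|_2^2+(1-c)\|u\|_2^2+\frac2d\|\na u\|_2^2\le2E(u),\qquad\int Df(u)dx\lec\|\na u\|_2^2.}

\begin{remark}\label{rem:m}
For $d=2$ the mass-shifted ground state is not known to exist in all cases \cite{IMNc}, so we check \eqref{m} without it. Let $b\in\{c,1\}$ and $m=2\pi/\ka_0$. If $\fy\ne0$ and $J^{(b)}(\fy)<m$, then $K$ and $K^{(b)}_{0,1}$ have the same strict sign as above (for the positive sign, apply \eqref{f3} to $\la\fy$ with $\la>1$). So the infimum is at least $m$. Conversely, \eqref{f2} and Moser's functions give $\fy$ with $\|\na\fy\|_2^2\le2m+\e$ and $2F(\fy)>b\|\fy\|_2^2$. Reduce its amplitude until $K^{(b)}_{0,1}=0$, and then dilate it until $K=0$. Now all $K^{(b)}_{\al,\be}$ vanish and $J^{(b)}\le m+\e/2$.
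\end{remark}

\subsubsection{Finite propagation}
\begin{lemma}[deleting velocity]\label{delete}
Let $u$ be a solution in $\K^+$, and suppose that $\|\dot u(t_0)\|_{L^2(Z)}\ge\de>0$ for some $Z\subset\R^d$. Then there is a global solution $\tilde u$ with $\|\tilde u\|_{S(\R)}\le C(\de)$ which equals $u$ wherever $\operatorname{dist}(x,Z)>|t-t_0|$.
\end{lemma}
\begin{proof}
The data $(u(t_0),1_{\R^d\setminus Z}\,\dot u(t_0))$ lie in $\K^+$ and have energy at most $m-\de^2/2$. Apply (A) and finite propagation.
\end{proof}

Let $e(t,x_0,R):=\int_{|x-x_0|>R}[\dot u^2+|\na u|^2+u^2+Df(u)]dx$. As usual,
\EQ{\label{ext}
 &\int_{|x-x_0|>R}[\dot u^2+|\na u|^2+u^2](t_0)\,dx\le\e\ll1\\
 &\qquad\implies e(t,x_0,R+1+|t-t_0|)\lec\e.}
Indeed, multiply the data by a cutoff which is $0$ for $|x-x_0|\le R$ and $1$ for $|x-x_0|\ge R+1$, and apply (A) and \eqref{bdd} to the resulting small solution.

\subsubsection{Small Strichartz norms}
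\begin{lemma}\label{small}
Let $u$ be a solution in $\K^+$ on $I=[t_0,t_1)$, and let $v$ be the free solution with the same data at $t_0$. If $d=2$, assume that $\|\na u\|_2^2\le2m-\de<2m$ on $I$. The following hold with $\e,\theta>0$ and constants depending only on the equation and $\de$.
\begin{enumerate}
\item If $\|u\|_{S(I)}\le\e$, then $\|u-v\|_{X(I)}\lec\|u\|_{S(I)}^\theta$.
\item If $\|u\|_{S(I)}<\I$, then $u$ extends beyond $t_1<\I$, or scatters if $t_1=\I$.
\item If $\|v\|_{L^\I(I;B)}\le\e$, then $\|u\|_{S(I)}\lec\|v\|_{L^\I(I;B)}^\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a norm $Y$ such that, on every interval $[t_0,t]$,
\begin{gather}
 \|w\|_S\lec\|w\|_Y\lec\|w\|_X^{1-\theta}\|w\|_{L^\I_tB}^\theta\quad\text{for every function }w,\label{Y1}\\
 \|u-v\|_X\le C(\|u\|_X)\|u\|_S^\theta,\qquad\|u-v\|_Y\le C(\|u\|_X)\|u\|_Y^{1+\theta},\label{Y2}
\end{gather}
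with $C(\cdot)$ increasing. Indeed, since $\|v\|_X\lec1$, a continuity argument gives (1), and a second one for $\|u\|_Y$ gives (3). Applying (1) on $[t,t_1)$ with $t\to t_1$ gives (2).

If $g(0)=0$ and $|g'(u)|\lec|u|^\s$, then H\"older's inequality for differences yields
\EQ{\label{chain}
 \|g(u)\|_{B^s_{r',2}}\lec\|u\|_q^\s\|u\|_{B^s_{r,2}}\qquad(0<s<1).}

For $d\ge3$, let $Y:=L^q_tB^s_{r,2}$ with $s=d/(2d+2)$. Then \eqref{Y1} follows from $B^s_{r,2}\subset L^q$ and the interpolation inequalities
\[
 \|\fy\|_{B^s_{r,2}}\lec\|\fy\|_{B^{1/2}_{r,2}}^{r/q}\|\fy\|_{B^{1/(d+1)}_{r,\I}}^{1-r/q},\qquad
 \|\fy\|_{B^{1/(d+1)}_{r,\I}}\lec\|\fy\|_{H^1}^{2/r}\|\fy\|_B^{1-2/r}.
\]
The Strichartz estimate and \eqref{chain} give $\|u-v\|_X\lec\|u\|_S^\s\|u\|_X$. By \eqref{disp} with $j=0$, the operator $\LR{\na}^{-1}e^{it\LR{\na}}$ maps $B^s_{r',2}$ to $B^s_{r,2}$ with norm $\lec|t|^{-(d-1)/(d+1)}$. So \eqref{chain} and the Hardy-Littlewood-Sobolev inequality give $\|u-v\|_Y\lec\|u\|_S^\s\|u\|_Y$.

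For $d=2$, let $Y:=S\cap L^\I_tL^4_x$. Here $4<q\le6$, and \eqref{Y1} follows from
\[
 \|\fy\|_q\lec\|\fy\|_{B^{1/2}_{4,2}}^{4/q}\|\fy\|_4^{1-4/q},\qquad\|\fy\|_4\lec\|\fy\|_{H^1}^{1/2}\|\fy\|_B^{1/2}.
\]
Write $f'=g+g_L$, with $g$ as in \eqref{chain} and $g_L(u)=0$ for $|u|\le1$. Let $\Omega:=\{|u(t)|>1\}$, and fix $\ka_0<\ka<\ka'<4\pi/(2m-\de)$. Applying (D) to a multiple of $(|u|-1)_+$, we get
\EQ{\label{Moser}
 \int_\Omega e^{\ka'u^2}dx\lec|\Omega|\lec1.}
If $\|u\|_\I>2$, then $|u|\ge\|u\|_\I-1$ on a disk of radius $\sim\|u\|_{C^{1/4}}^{-4}$. Hence \eqref{Moser} implies $e^{\ka\|u\|_\I^2}\lec\|u\|_{C^{1/4}}^{8-2\ga}$ for some $\ga\in(0,1)$, whenever $\Omega\ne\emptyset$. Since $|g_L(u)|\lec e^{\ka u^2}$,
\[
 \|g_L(u)\|_2\lec\|u\|_{C^{1/4}}^{4-\ga}|\Omega|^{1/2}\le\|u\|_{C^{1/4}}^{4-\ga}\|u\|_q^{q\ga/4}\|u\|_4^{2-\ga}.
\]
Placing $g(u)$ in $L^{4/3}_tB^{1/2}_{4/3,2}$ and $g_L(u)$ in $L^1_tL^2_x$, we obtain
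\[
 \|u-v\|_X\lec\|u\|_S^\s\|u\|_X+\|u\|_X^{4-\ga}\|u\|_S^{q\ga/4}\|u\|_Y^{2-\ga},
\]
which implies both parts of \eqref{Y2}.
\end{proof}

\section{Blow-up in $\K^-$}\label{s:blow}
Let $u$ be a solution in $\K^-$. Put $h:=\|u\|_2^2>0$ and $M:=\|\dot u\|_2^2+(1-c)h$, so that $M\le2(m-J^{(c)}(u))$. Then \eqref{tangent} gives $K(u)\le-M$, and \eqref{Ks} gives $K^{(c)}_{0,1}(u)\le-dM/2$. Since $K^{(c)}_{1,0}=\frac2d(K+K^{(c)}_{0,1})$, we have
\[
 \ddot h/2=\|\dot u\|_2^2-K^{(c)}_{1,0}(u)-(1-c)h\ge(2+2/d)\|\dot u\|_2^2+(2/d)(1-c)h.
\]
As $\dot h^2\le4h\|\dot u\|_2^2$, the positive function $g:=h^{-1/d}$ satisfies $\ddot g\le-4(1-c)g/d^2$. By Sturm comparison, the maximal interval has length at most $\pi d/(2\sqrt{1-c})$.

\section{The virial estimate in $\K^+$}\label{s:vir}
From now on $u$ is a fixed solution in $\K^+$ with $E(u)=m$, and constants may depend on $u$. We measure its distance from the ground state by
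\[
 \eta(t):=1-\|u(t)\|_{2^\star}^{2^\star}/(dm)\in(0,1]\quad(d\ge3),\qquad\eta(t):=1\quad(d=2).
\]

\begin{lemma}\label{near}
At each time $t$ we have
\EQ{\label{eta}
 K(u)\gec\eta\|\na u\|_2^2,\qquad\|u\|_2+\|\dot u\|_2\lec\eta,}
and there is $\xi(t)\in\R^d$ such that for all $R>0$,
\EQ{\label{loc}
 \|\min(|x-\xi|,R)\na u\|_2\lec\|u\|_2+R\eta.}
\end{lemma}
\begin{proof}
Let $d=2$ and $\mu:=2m-\|\na u\|_2^2>0$. Since $F\ge0$ and $J(u)\le m$, we have $c\|u\|_2^2-2F(u)\le c(\|u\|_2^2-2F(u))\le c\mu$. Thus $2(m-J^{(c)}(u))\ge(1-c)\mu$, and \eqref{tangent} gives $K(u)\ge(1-c)\|\na u\|_2^2$. The other claims are trivial.

Let $d\ge3$ and $n:=1-\eta$. The sharp Sobolev inequality reads $dm\,n^{1-2/d}\le\|\na u\|_2^2$, so $K(u)=\|\na u\|_2^2-dm\,n\ge(1-n^{2/d})\|\na u\|_2^2$. The identity $E(u)=m$ reads
\[
 \|\dot u\|_2^2+\|u\|_2^2+\bigl[\|\na u\|_2^2-dm\,n^{1-2/d}\bigr]=m\bigl[2+(d-2)n-dn^{1-2/d}\bigr].
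\]
The right side has a double zero at $n=1$, so it is $O(\eta^2)$. This proves \eqref{eta}.

In \eqref{loc} we may assume $\eta\ll1$. By the last identity and (C), there is $Q_*=\mu Q((x-\xi)/\la)$ with $\|\na(u-Q_*)\|_2\lec\eta$, and then $\|Q_*\|_{2^\star}\sim1$. Since $Q\sim(1+|x|)^{2-d}$ and $|\na Q|\lec(1+|x|)^{1-d}$, we have for $\rho\ge\la$
\[
 \|\min(|x-\xi|,\rho)\na Q_*\|_2\lec\|Q_*\|_{L^2(|x-\xi|<\rho)}\lec\|u\|_2+\rho\eta,
\]
using H\"older and Sobolev in the last step. For $\rho=\la$ the middle term is $\sim\la$, whence $\la\lec\|u\|_2$. Now take $\rho=\max(R,\la)$.
\end{proof}

The lower bound on $K$ is useless when $\na u$ is small. To deal with this, let
\[
 A:=-\De(1-\De)^{-1},\qquad\Gamma(t):=\|\na u\|_2^2+\LR{\dot u|A\dot u}.
\]
The free solution $v$ with the data of $u$ at $t_0$ satisfies $\|\na v(t)\|_2^2\le\Gamma(t_0)$ for all $t$. Hence $\|v\|_{L^\I_tB}\lec\Gamma(t_0)^{1/4}$, by the Bernstein and Gagliardo-Nirenberg inequalities. If $\Gamma(t_0)$ is small enough, Lemma \ref{small} shows that $u$ is global and scatters in both directions. (For $d=2$, parts (3) and (1) improve the bound $\|\na u\|_2^2\le m$, which therefore persists.) So we assume in the rest of the paper that
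\EQ{\label{Gamma}
 \inf_t\Gamma(t)>0.}

Fix $\chi\in C_0^\I(\R^d)$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $x_0\in\R^d$, $R>0$ and a small constant $\e_0>0$, put
\[
 V(t):=-\LR{\dot u\,|\,\chi((x-x_0)/R)\,[(x-x_0)\cdot\na+d/2]u}+\e_0\LR{\dot u|Au}.
\]

\begin{lemma}\label{virial}
There are $\de_0,C>0$, independent of $x_0$ and $R$, such that
\EQ{\label{dV}
 \dot V\ge\de_0\eta-Ce(t,x_0,R)\qquad(R\ge1).}
If $P(u)=0$, then for all $R>0$ and $x_1\in\R^d$,
\begin{gather}
 |V|\lec\int\min(|x-x_1|,R)|\dot u||\na u|dx+\|\dot u\|_2\|u\|_2,\label{V1}\\
 |V|\lec\eta(\|u\|_2+R\eta).\label{V2}
\end{gather}
\end{lemma}
\begin{proof}
By the localized virial identity, the first term of $V$ has the derivative $K(u)+O(e(t,x_0,R))$. For the second term, let $u_\flat:=(1-\De)^{-1}u$. Then
\[
 \partial_t\LR{\dot u|Au}=\LR{\dot u|A\dot u}-\bigl[\|\na u\|_2^2-\LR{f'(u)|u}\bigr]-\LR{f'(u)|u_\flat}.
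\]
We claim that this is at least $\LR{\dot u|A\dot u}-CK(u)$. For $d\ge3$ the bracket equals $K(u)$, and
\[
 |\LR{f'(u)|u_\flat}|\lec\|\na u\|_2^{2^\star-1}\min(\|u\|_2,\|\na u\|_2)\lec\eta\|\na u\|_2^2,
\]
by \eqref{eta} and since $\|\na u\|_2\sim1$ when $\eta\le1/2$. For $d=2$ the bracket is at most $\|\na u\|_2^2$. Also $|f'(u)|\lec|u|^3+Df(u)$, so \eqref{bdd} gives
\[
 |\LR{f'(u)|u_\flat}|\lec\|u\|_4^4+\|u_\flat\|_\I\int Df(u)dx\lec\|\na u\|_2^2.
\]
The claim follows from \eqref{eta}. For small $\e_0$ we get $\dot V+Ce\gec K(u)+\LR{\dot u|A\dot u}\gec\eta\Gamma$, and \eqref{Gamma} yields \eqref{dV}.

Let $\psi(x):=(x-x_0)\chi((x-x_0)/R)$. If $P(u)=0$, then $\psi$ can be replaced by $\psi-\psi(x_1)$ in $\LR{\dot u|\psi\cdot\na u}$. Since $|\psi(x)-\psi(x_1)|\lec\min(|x-x_1|,R)$, this gives \eqref{V1}. With $x_1=\xi(t)$, Lemma \ref{near} gives \eqref{V2}.
\end{proof}

\section{Global wellposedness in $\K^+$}
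Suppose that $u$ blows up in finite time. After translating and reversing time, $u$ is defined for small $t>0$ and does not extend to $t=0$. In this section $t>0$ is always small.

\subsection{Support in a light cone}
We claim that for some $x_0$ and all $t$, $\dot u(t)$ vanishes for $|x-x_0|>t$. Otherwise, for each $x_0$ there are $t_0,\e>0$ such that $\dot u(t_0)$ is nonzero on $\{|x-x_0|>t_0+\e\}$. By Lemma \ref{delete}, $u$ equals a global solution for $|x-x_0|<\e$ and $0<t<t_0$. The same lemma with a bounded $Z$ shows that $u$ equals a global solution outside a large ball. By a finite covering, $(u,\dot u)$ converges in $H^1\times L^2$ as $t\to0$. Hence $u$ extends, a contradiction.

Take $x_0=0$, and let $\fy$ be the $L^2$ limit of $u(t)$ as $t\to0$. Then $\|\na\fy\|_2^2\le dm$, and $u(t,x)=\fy(x)$ for $|x|>t$. So $\fy\in H^1$ is a static solution away from $0$, and hence on $\R^d$, because a point has zero capacity. The Pohozaev identity $K_{0,1}(\fy)=0$ and \eqref{well} force $\fy=0$. Therefore
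\EQ{\label{cone}
 \operatorname{supp}u(t)\subset\{|x|\le t\}.}

\subsection{Lower bound on the velocity}
Next we show that
\EQ{\label{vel}
 \|\dot u(t)\|_2\gec1.}
This is clear if $P(u)\ne0$, so let $P(u)=0$. By \eqref{cone}, $V$ with $x_0=0$ does not depend on $R\ge t$, and $|V|\lec t\|\dot u\|_2$. By \eqref{dV}, $\dot V\gec\eta$. Hence
\[
 \|u(t)\|_2\le\int_0^t\|\dot u\|_2\,dt'\lec\int_0^t\eta\,dt'\lec V(t).
\]
Now \eqref{V2} with $R=t$ gives $0<V\lec\eta V+t\eta^2$. It follows that $V\lec t\eta^2$, by absorption if $\eta$ is small and from $V\lec t$ otherwise. Thus $\dot V\gec\sqrt{V/t}$, which integrates to $V\gec t$. This proves \eqref{vel}.

For $d=2$ we are done: by \eqref{bdd} and \eqref{vel}, $\|\na u\|_2^2$ stays away from $2m$, while the $S$ norm is finite on bounded intervals since $H^1\subset L^q$. So $u$ extends by Lemma \ref{small}(2).

\subsection{Higher dimensions}
Let $d\ge3$. For small $\tau>0$, put
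\[
 T:=t+\tau=e^s,\qquad x=Ty,\qquad u(t,x)=T^{1-d/2}w(s,y),\qquad z:=\sqrt{1-|y|^2}.
\]
Then $w(s)$ is supported in $|y|\le t/T<1$. We regard it as a function on the sphere $\Sp^d$, supported in the upper hemisphere, via $y\mapsto(y,z)$. In these coordinates the volume element is $dy/z$, and
\[
 |\na_\Sp w|^2=|\na w|^2-(y\cdot\na w)^2,\qquad\De_\Sp=\De-(y\cdot\na)^2-(d-1)y\cdot\na.
\]
Let $(\cdot|\cdot)$ and $\|\cdot\|$ refer to $L^2(\Sp^d)$. The equation becomes
\begin{gather*}
 w_{ss}+Gw_s+Lw+T^2w=f'(w),\\
 G:=-2y\cdot\na-(d-1),\qquad L:=-\De_\Sp+d(d-2)/4,
\end{gather*}
and an integration by parts shows that $G+G^*=2z^{-2}$. Define
\[
 H:=(Lw|w),\quad\nu:=\frac1{dm}\int_{\Sp^d}|w|^{2^\star},\quad\cE:=\frac{\|w_s\|^2+H-(d-2)m\nu}2.
\]
Multiplying the equation by $w_s$ and by $w$, we obtain
\begin{gather}
 \partial_s\cE=-\|w_s/z\|^2-T^2(w|w_s),\label{id1}\\
 \partial_s(w|w_s)=\|w_s\|^2-(H-dm\nu)-T^2\|w\|^2-(Gw_s|w).\label{id2}
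\end{gather}
Since $L$ is the conformal Laplacian, stereographic projection turns the sharp Sobolev inequality into $dm\,\nu^{1-2/d}\le H$. Hence
\EQ{\label{trap}
 \nu\le1\implies dm\nu\le\nu^{2/d}H,\quad\cE\ge\|w_s\|^2/2+H/d\ge m\nu^{1-2/d}.}
All constants below are independent of $\tau$.

First, $\cE$ drops below $m$. Let $0<t\le\e\tau$, with $\e$ small. Then $z=1+O(\e^2)$ on the support of $w$, and $\eta\gec1$ by \eqref{vel} and \eqref{eta}. So $\nu<1$. In
\[
 w_s=T^{d/2}\dot u+(y\cdot\na+d/2-1)w
\]
the last term is $O(t/T)$ in $L^2$, by \eqref{cone} and Poincar\'e's inequality. Hence $\cE\to m$ as $t\to0$, and $\|w_s\|\gec1$ by \eqref{vel}. Integrating \eqref{id1} over this $s$-interval of length $\log(1+\e)$, we find $\de>0$ such that $\cE\le m-2\de$ at $t=\e\tau$, for all small $\tau$.

Afterwards, $\partial_s\cE\lec T^2\cE$ as long as $\nu<1$. By Gronwall's inequality, \eqref{trap} and continuity, there is $T_0>0$ such that $\cE\le m-\de$ and $\nu^{1-2/d}\le1-\de/m$ for $\e\tau\le t\le T_0$. On this interval,
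\[
 H-dm\nu\gec H,\qquad\cE\sim\|w_s\|^2+H.
\]

Finally, $\cE$ decays. We have $\|zGw\|\lec H^{1/2}$, and $\|w/z\|^2=(Gw|w)\le\|zGw\|\|w/z\|$. Therefore
\[
 |(Gw_s|w)|=|2(w_s/z|w/z)-(w_s|Gw)|\lec\|w_s/z\|H^{1/2}.
\]
Choose $\be>0$ small, and then decrease $T_0$. By \eqref{id1} and \eqref{id2}, $\tilde\cE:=\cE+\be(w|w_s)$ satisfies $\tilde\cE\sim\cE$ and $\partial_s\tilde\cE\le-\ga\tilde\cE$ for some $\ga>0$. So for each fixed $t\le T_0$,
\[
 T^{-2}\|u(t)\|_2^2\le\|w\|^2\lec\tilde\cE\lec(\tau/T)^\ga\to0\qquad(\tau\to0).
\]
Thus $u=0$ for small $t$, contradicting \eqref{vel}. Hence $u$ is global.

\section{Scattering in $\K^+$}
By time reversal it suffices to consider $t\to\I$.

\subsection{Case 1: Nonzero momentum}
If $P(u)\ne0$, then by (B) a small boost in a suitable direction gives a global solution with energy less than $m$. It lies in $\K^+$ by Section \ref{s:blow}, so its $S(\R)$ norm is finite by (A). That norm is Lorentz invariant, hence $\|u\|_{S(\R)}<\I$. Moreover $\|\dot u\|_2\gec|P(u)|$, so for $d=2$ \eqref{bdd} keeps $\|\na u\|_2^2$ away from $2m$. By Lemma \ref{small}(2), $u$ scatters.

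\subsection{Case 2: Zero momentum}
Let $P(u)=0$. We first show that $u$ cannot stay near the ground state.

\begin{lemma}\label{mean}
We have $\int_I\eta\,dt\gec1$ for every interval $I$ of length $1$.
\end{lemma}
\begin{proof}
Let $\eta_0$ be a small constant. We may assume that $\eta(t_0)<\eta_0$ for some $t_0\in I$. Put $x_0:=\xi(t_0)$. By Lemma \ref{near} with $R=1$ and \eqref{ext},
\[
 e(t,x_0,3)\lec\eta_0^2\quad(t\in I),\qquad e(t,\xi(t),2)\lec\eta(t)^2\quad\text{if }\eta(t)<\eta_0.
\]
When both apply, the two balls must meet, because $E(u)=m$. Hence $e(t,x_0,7)\lec\eta_0\eta(t)$ throughout $I$. Take $V$ with this $x_0$ and $R=7$. If $\eta_0$ is small, \eqref{dV}, \eqref{V2} and \eqref{eta} give
\[
 \dot V\gec\eta\gec|V|^{1/2}\quad\text{on }I.
\]
So $V$ is strictly increasing, and $\operatorname{sgn}(V)|V|^{1/2}$ increases at a rate $\gec1$. Therefore $\int_I\eta\,dt\gec\int_I|V|^{1/2}dt\gec1$.
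\end{proof}

\begin{lemma}\label{dyadic}
For all large $T$, $\|\dot u(T)\|_2\gec1$ and $\|u\|_{S(T,2T)}\lec1$.
\end{lemma}
\begin{proof}
Take $V$ with $x_0=0$ and $R=2T$. As $T\to\I$, we have $V(0)=o(T)$ by dominated convergence, and $\sup_{0\le t\le T}e(t,0,2T)\to0$ by \eqref{ext}. So \eqref{dV} and Lemma \ref{mean} yield $V(T)\gec T$.

By the definition of $V$, this implies $\|\dot u(T)\|_{L^2(|x|<4T)}\gec1$. By \eqref{V1}, it also implies that for some fixed small $\ga>0$ and {\it every} $x_1$, the $L^2$ norm of $\dot u(T)$ on $\{|x-x_1|>2\ga T\}$ is $\gec1$. Covering $\{|x|<4T\}$ by $O(\ga^{-d})$ balls, we can thus choose $x_1$ such that $\|\dot u(T)\|_{L^2(Z_j)}\gec1$ for both
\[
 Z_1:=\{|x-x_1|<\ga T\},\qquad Z_2:=\{|x-x_1|>2\ga T\}.
\]
Let $u_1,u_2$ be the solutions given by Lemma \ref{delete} for these sets. Every point is at distance at least $\ga T/2$ from one of them, so
\[
 |u|\le|u_1|+|u_2|\qquad(|t-T|<\ga T/2).
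\]
Hence the $S$ norm of $u$ on this time interval is $O(1)$. Finally, $O(1/\ga)$ intervals of this form cover $(T,2T)$.
\end{proof}

Fix $T_0$ beyond which Lemma \ref{dyadic} holds. By \eqref{bdd}, Lemma \ref{small} applies on all subintervals of $[T_0,\I)$, also when $d=2$. Let $T\to\I$. Then $\|u\|_{S(T_0,2T)}^q\lec\log T$, and by the pigeonhole principle there is $[T_1,T_2]\subset[T,2T]$ with
\[
 T_2-T_1=\sqrt T,\qquad\|u\|_{S(T_1,T_2)}\to0.
\]
Let $v_j$ be the free solution with the data of $u$ at time $T_j$, for $j=0,1,2$. We claim that
\EQ{\label{goal}
 \sup_{t\ge T_2}\|v_2(t)\|_B\to0.}
The corresponding statement for $v_0$ follows from \eqref{disp} by density. For $v_2-v_1$ it follows from Lemma \ref{small}(1) on $[T_1,T_2]$ and $H^1\subset B$. It remains to estimate
\[
 (v_1-v_0)(t)=\int_{T_0}^{T_1}\frac{\sin((t-s)\LR{\na})}{\LR{\na}}f'(u(s))\,ds.
\]

Let $1/\rho:=1/2+1/a$. For $d\ge3$, H\"older's inequality gives $\|f'(u)\|_{W^{1,\rho}}\lec\|u\|_q^\s$. By Bernstein's inequality and \eqref{disp} with $j=1$,
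\[
 N^{1-d/2}\|\LR{\na}^{-1}e^{it\LR{\na}}P_Nf'(u)\|_\I\lec N^{2/a-1}|t|^{-d/a}\|u\|_q^\s,
\]
and $2/a\le1$. For $d=2$ we have $\rho=1$, and \eqref{Moser} gives $\|f'(u)\|_1\lec\int|u|^{p-1}dx\lec\|u\|_q^\s$. By \eqref{disp} with $j=1$, $\LR{\na}^{-1}e^{it\LR{\na}}$ maps $L^1$ to $B$ with norm $\lec|t|^{-1}$. So in all dimensions, for $t\ge T_2$,
\[
 \|(v_1-v_0)(t)\|_B\lec\int_{T_0}^{T_1}\frac{\|u(s)\|_q^\s}{(t-s)^{d/a}}\,ds\lec(\log T)^{1/a}(T_2-T_1)^{1-(d+1)/a},
\]
by H\"older's inequality and $q=a\s$. Since $(d+1)/a\ge3/2$, this tends to $0$, which proves \eqref{goal}.

For large $T$, parts (3) and (2) of Lemma \ref{small} on $[T_2,\I)$ now show that $u$ scatters. This completes the proof of Theorem \ref{main}.\qed

\end{document}
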